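# Single-particle density matrix of a time-dependent one-dimensional Bose gas at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the reduced single-particle density matrix of a time-dependent Lieb–Liniger gas at any repulsive coupling $c$. The states are those obtained by applying Gaudin's Fermi–Bose operator to a freely evolving Slater determinant of $N$ orbitals. For them, an efficient method was known only to first order in $1/c$. We derive an exact representation by one bordered determinant, which gives the $m$th order in $e^{O(\sqrt m)}N^3$ operations. Our main result is nonperturbative. If the rapidities are bounded by $K$ and $K/c$ is bounded, the density matrix can be computed with error at most $\epsilon K$ in $\exp O(\log^2(N/\epsilon))$ operations, starting from one-dimensional integrals of the orbitals. Both bounds are independent of time and position. We apply the result to a cloud focused by a parabolic phase.

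## I. Introduction

The Lieb–Liniger (LL) model describes bosons on a line with a contact interaction of strength $c$ [1]. At $c=\infty$ it becomes the Tonks–Girardeau (TG) gas, which maps onto free fermions [2]. Its nonequilibrium dynamics is studied with ultracold atoms [3,4]. At finite $c$, Gaudin's Fermi–Bose operator turns free-fermion solutions into exact time-dependent LL solutions [5,6].

Extracting the reduced single-particle density matrix (RSPDM) from these wave functions is much harder than writing them down. Direct calculations are restricted to a few particles [7,8], since their cost grows combinatorially. For homogeneous quenches, correlation functions can be estimated by Monte Carlo sampling of spectral sums [9]. Equilibrium correlation functions have determinant representations with Korepin's operator-valued dual fields [10,11], but these do not by themselves give an approximation scheme with an error bound.

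More is known at strong coupling. The RSPDM of a time-dependent TG gas is given by an $N\times N$ determinant formula [12]. Pezer, Gasenzer and Buljan added the first $1/c$ correction for Gaudin's states [13]. Granet and Essler later obtained several orders in $1/c$ for density and pair correlations in homogeneous states and quenches [14]. For the states of Ref. [13], we know of no efficient method beyond first order, and of no subexponential method with controlled error at finite $c$.

Here we supply both. We derive an exact formula for the RSPDM and use it to compute every fixed order in $O(N^3)$ operations. We then prove that a low-rank truncation of the formula gives a quasi-polynomial algorithm at any finite coupling, with an error that is uniform in time.

Several ingredients are borrowed. The half-line overlap in Appendix A is Gaudin's [5]; it is a case of the Izergin–Korepin determinant [15,16]. Generating pair factors by differentiating a determinant is the idea of dual fields [10]. Using low rank to reduce a permutation sum to coefficient extraction goes back to Barvinok [17]. The change of variables in Appendix B is related to the classical particle model of Doyon and Hübner [18]. The main new step is a stability estimate, which shows that the truncation does not spoil the cancellations in the exact formula.

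Section II states the formula and the algorithms. Section III applies them to the contraction problem of Ref. [13], and Sec. IV concludes. The proofs are in the Appendices.

## II. Formalism for the time-dependent Lieb–Liniger gas at finite coupling

For $c>0$ and $N\ge2$, consider on the infinite line

$$i\partial_t\psi_{LL}=-\sum_j\partial_j^2\psi_{LL}+2c\sum_{i<j}\delta(x_i-x_j)\psi_{LL}. \tag{1}$$

Let $\psi_F=\det[\phi_j(x_l,t)]/\sqrt{N!}$, where the orbitals are linearly independent Schwartz functions with $i\partial_t\phi_j=-\phi_j''$. Then

$$\psi_{LL}=Z^{-1/2}\,\mathcal O\psi_F,\qquad \mathcal O=\prod_{r<l}\Big[\operatorname{sgn}(x_l-x_r)+\frac{\partial_l-\partial_r}{c}\Big] \tag{2}$$

solves Eq. (1) [5,6]. The derivatives act only on $\psi_F$. With a hat denoting the unitary Fourier transform, the normalization is (see Appendix B)

$$Z=\|W\hat\psi_F\|^2,\qquad W(k)=\prod_{r<l}|h(k_l-k_r)|,\qquad h(u)=1+\frac{iu}{c}. \tag{3}$$

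We suppress $t$ and label the particles $0,1,\dots,n$, with $n=N-1$. The RSPDM is

$$\rho(x,y)=N\int d^nz\;\psi_{LL}(x,z)^*\,\psi_{LL}(y,z). \tag{4}$$

By hermiticity it suffices to take $x\le y$. For a function $M(k,q)$, called a symbol, put

$$\Phi[M](z)=\int\frac{d^Nk\,d^Nq}{(2\pi)^N}\,M(k,q)\,\hat\psi_F(k)\hat\psi_F(q)^*\,e^{ik_0y-iq_0x+i\sum_{a\ge1}(k_a-q_a)z_a}. \tag{5}$$

Thus $\Phi[1]=\psi_F(x,z)^*\psi_F(y,z)$ and $\partial_a\Phi[M]=\Phi[i(k_a-q_a)M]$.

Give each particle $a\ge1$ a colour $s_a\in\{1,2,3,4\}$, and set $s_0=0$. Let $g(u)=1-e^{-cu}$ for $u>0$ and $g(u)=0$ otherwise. The colours carry the following data, which satisfy $(1-\sigma_s\partial/c)\,\omega_s=\chi_s$.

| $s$ | $\chi_s(z)$ | $\sigma_s$ | $\omega_s(z)$ |
|---|---|---|---|
| 1 | $1_{z<x}$ | $+$ | $g(x-z)$ |
| 2 | $1_{z<x}$ | $-$ | $1-g(z-x)$ |
| 3 | $-1_{z<y}$ | $+$ | $-g(y-z)$ |
| 4 | $1_{z>y}$ | $-$ | $g(z-y)$ |

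A colouring defines the measures $\mu_s=\sum_{s_a=s}\delta_{k_a}$ and $\nu_s=\sum_{s_a=s}\delta_{q_a}$. We write $\mu(u)=\int u\,d\mu$. For any function $M$ of these ten measures, define

$$\langle\!\langle M\rangle\!\rangle=N\sum_{s_1,\dots,s_n}\int d^nz\,\prod_{a\ge1}\omega_{s_a}(z_a)\;\Phi[M](z). \tag{6}$$

Finally, let $\ell(k,q)=\log h(k-q)$ and $[\mu,\nu]=\iint\ell\,d\mu(k)\,d\nu(q)$, and set

$$E=[\mu_1,\nu_1]+[\nu_2,\mu_2]+[\mu_3,\nu_3]+[\nu_4,\mu_4]+\sum_{s\prec s'}[\mu_{s'},\mu_s]+\sum_{s\prec' s'}[\nu_s,\nu_{s'}]. \tag{7}$$

Here $\prec$ orders the colours as $1,2,3,0,4$, and $\prec'$ orders them as $1,0,2,3,4$.

**Theorem 1.** *For every $c>0$ and every $t$,*

$$Z\rho(x,y)=\langle\!\langle e^{E}\rangle\!\rangle. \tag{8}$$

*The average (6) is generated by a single determinant. For polynomials $u_s,v_s$, as formal power series in their coefficients,*

$$\Big\langle\!\!\Big\langle \exp\sum_{s=0}^4\big[\mu_s(u_s)+\nu_s(v_s)\big]\Big\rangle\!\!\Big\rangle=-\det\begin{pmatrix}0&\mathbf b^T\\ \mathbf a&\mathbf P\end{pmatrix}, \tag{9}$$

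*where $a_i=(e^{v_0(i\partial)}\phi_i^*)(x)$, $b_j=(e^{u_0(-i\partial)}\phi_j)(y)$, and*

$$P_{ij}=\sum_{s=1}^4\int dz\;\omega_s\,\big(e^{v_s(i\partial)}\phi_i^*\big)\big(e^{u_s(-i\partial)}\phi_j\big). \tag{10}$$

The proof is in Appendix A. The normalization has the same structure. With $\mu=\sum_s\mu_s$,

$$Z=\int e^{[\mu,\mu]}|\hat\psi_F|^2,\qquad \int e^{\mu(u)}|\hat\psi_F|^2=\det\Big[\int dz\,\phi_i^*\,e^{u(-i\partial)}\phi_j\Big]. \tag{11}$$

For orthonormal orbitals and $c=\infty$, we have $E=0$ and $P_{ij}=\delta_{ij}-2\int_x^y\phi_i^*\phi_j$ at $u=v=0$. This is the TG formula of Ref. [12].

We count arithmetic operations on the following inputs: derivatives of the orbitals at $x$ and $y$, and one-dimensional integrals of products of two such derivatives against the weights $\omega_s$, $\chi_s$ or $1$.

### A. Algorithm for the $1/c$ expansion

**Corollary.** *The expansion of $\rho(x,y)$ through order $c^{-m}$ can be computed in $e^{O(\sqrt m)}N^3$ operations. Its exact value at finite $c$ can be computed in $e^{O(N)}$ operations.*

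To see this, expand $\ell$ in powers of $1/c$ and replace $\omega_s$ by $\sum_j(\sigma_s\partial/c)^j\chi_s$. This is the expansion of the polynomial symbol in Eq. (A4). Assign weight $j$ to the moments $\mu_s(k^j)$ and $\nu_s(q^j)$. Through order $c^{-m}$, $e^E$ is a polynomial in the moments of weight at most $m$ and degree at most $2m$. Counting ten-coloured partitions shows that there are $e^{O(\sqrt m)}$ such monomials.

We therefore evaluate Eq. (9) over the ring of power series truncated to these monomials and to order $c^{-m}$. Gaussian elimination takes $O(N^3)$ ring operations, as long as there is a pivot with nonzero constant term. If no such pivot remains, the leftover block has zero determinant when its size exceeds $3m$. Otherwise a division-free algorithm [19] evaluates it in $\mathrm{poly}(m)$ ring operations.

The normalization (11) is treated in the same way. Both $Z\rho$ and $Z$ are polynomials in $1/c$ of degree at most $N(N-1)$, which gives the second statement.

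As a check, take orthonormal orbitals and $x=y$, so that colours 2 and 3 cancel. Let $n_s$ be the number of particles of colour $s$, and let $p_s=\sum_{s_a=s}(k_a-q_a)$. The first-order symbol in Eq. (A4) is

$$\frac ic\big[(n_1-n_4)(p_0+p_1+p_4)-2p_1+2p_4\big].$$

The terms $p_1$ and $p_4$ integrate to boundary values, which vanish by antisymmetry, and $ip_0$ acts as $\partial_x$. The density correction is thus

$$c^{-1}\partial_x\big[\operatorname{Tr}\varrho\,\operatorname{Tr}\bar I-\operatorname{Tr}(\varrho\bar I)\big],\qquad \varrho_{ij}=\phi_i^*\phi_j,\quad \bar I=2\int_{-\infty}^x\varrho-1. \tag{12}$$

Since $\varrho$ has rank one, the terms in which $\partial_x$ acts on $\bar I$ cancel. What remains is the density formula of Ref. [13].

### B. Algorithm at finite coupling

Now suppose that all $\hat\phi_j$ are supported in $[-K,K]$, a property preserved by the evolution. Let $T_j$ denote the Chebyshev polynomial of degree $j$ rescaled to this interval. The algorithm depends on two integers, $R$ and $d$.

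1. Expand $\ell=\sum\ell_{ij}T_i(k)T_j(q)$ and keep the terms with $i,j<R$. This turns $E$ into a quadratic form $E_R$ in the $10R$ moments $\mu_s(T_j)$, $\nu_s(T_j)$.
2. Form the polynomial $S=\sum_{j\le d}E_R^j/j!$.
3. Let $u_s,v_s$ be general combinations of $T_0,\dots,T_{R-1}$. Compute the Taylor polynomial of degree $2d$ of the determinant (9) in their coefficients, and read off $\langle\!\langle S\rangle\!\rangle$.
4. Apply the same two truncations to Eq. (11) to obtain $\tilde Z$. Return $\tilde\rho=\langle\!\langle S\rangle\!\rangle/\tilde Z$.

**Theorem 2.** *For $0<\epsilon<1$, set*

$$\kappa=1+\frac Kc,\qquad \gamma=\operatorname{arsinh}\frac{c}{4K},\qquad L=\log\frac{2N\kappa}{\epsilon}.$$

*There is an absolute constant $C$ such that the choice*

$$R=\lceil CL/\gamma\rceil,\qquad d=\big\lceil C\big(N^4\kappa^7+\log(1/\epsilon)\big)\big\rceil \tag{13}$$

*gives, for all $x$, $y$, $t$ and all orbitals supported in momentum in $[-K,K]$,*

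$$|\tilde\rho(x,y,t)-\rho(x,y,t)|\le\epsilon K. \tag{14}$$

*The algorithm uses $\exp O(L+L^2/\gamma)$ operations, and polynomially many inputs in $N$, $\kappa$ and $\log(1/\epsilon)$.*

For bounded $K/c$ the cost is $\exp O(\log^2(N/\epsilon))$, and $K/c$ need not be small. If $c/K\ge(N/\epsilon)^a$ for a fixed $a>0$, then $R$ is bounded and the cost is polynomial. All quantities are continuous in the $L^2$ norm of band-limited orbitals, so the $\hat\phi_j$ need not be smooth.

The difficulty in Eq. (14) is that $E$ is of order $N^2$, and the sum over colours relies on large cancellations. A small error in $E$ therefore does not obviously give a small error in $\rho$. Appendix C proves that it does.

Theorem 2 also holds when $\hat\psi_F$ is replaced by $\hat\psi_F/W$ in Eq. (2). For orthonormal orbitals this state has $Z=1$, and its rapidity distribution is exactly that of the Slater determinant. One adds $-\frac12[\mu,\mu]-\frac12[\nu,\nu]$ to $E$, where $\nu=\sum_s\nu_s$. The proof is unchanged apart from constants, because Lemma 4 below holds for every antisymmetric function.

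## III. Contraction dynamics at finite coupling

Reference [13] considers the lowest $N$ eigenfunctions of $-\partial^2+x^2$, multiplied by the focusing phase $e^{-i(x/b)^2}$ and then released. We consider the exact solution (2) built from these orbitals. As $c\to\infty$, its initial value tends to the phase-imprinted TG ground state.

These orbitals are not band-limited, so we first bound the effect of a cutoff. Let $\rho_K$ be the RSPDM obtained after restricting each $\hat\phi_j$ to $[-K,K]$, and let

$$\delta^2=\frac1Z\int_{k\notin[-K,K]^N}\Big(1+\frac{k_0^2}{K^2}\Big)W^2|\hat\psi_F|^2.$$

This number does not depend on time. For any orbitals with $\delta<1$,

$$|\rho(x,y,t)-\rho_K(x,y,t)|\le3NK\delta. \tag{15}$$

Indeed, rescale so that $Z=1$, and split $\hat\psi_F$ into its parts inside and outside the cube. By Eq. (B4), their images under $\mathcal O$, with one coordinate fixed, have $L^2$ norms at most $\sqrt K$ and $\delta\sqrt{K/2}$. The cutoff state has normalization between $1-\delta^2$ and $1$, and $|\rho_K|\le NK$. The difference is thus at most $NK(\sqrt2\,\delta+\tfrac32\delta^2)$.

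For the focused orbitals put $w^2=1+4/b^4$. As a function of one variable $k_a$, $W|\hat\psi_F|$ equals $e^{-k_a^2/2w^2}$ times the modulus of a polynomial of degree at most $2N-2$. That polynomial times the Gaussian lies in the oscillator levels up to $2N-2$. On the levels up to $p$, multiplication by $k_a$ has norm at most $w\sqrt{2(p+1)}$ and raises the level by at most one. Hence

$$Z^{-1}\int k_a^{2j}\,W^2|\hat\psi_F|^2\le\big[2w^2(2N+j)\big]^j .$$

Choose

$$j=\lceil2\log(3N/\epsilon)\rceil,\qquad K=e\,w\sqrt{2(2N+j)}. \tag{16}$$

Outside the cube, $1+k_0^2/K^2\le2\sum_a(k_a/K)^{2j}$. It follows that $\delta^2\le2Ne^{-2j}$ and $3N\delta\le\epsilon$, for every $c$.

Theorem 2 applied to the cutoff orbitals now gives $\rho$ to within $2\epsilon K$ throughout the contraction and the subsequent expansion. Take $b$ fixed and $\log(1/\epsilon)\le N$, so that $K=O(\sqrt N)$.

- For $c\propto\sqrt N$, the ratio of $c$ to the central TG density stays fixed. The cost is $\exp O(\log^2(N/\epsilon))$, whatever the value of that ratio.
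- For $c$ independent of $N$, the cost is $\exp O(\sqrt N\log^2(N/\epsilon))$.

## IV. Conclusion

We have extended the first-order result of Ref. [13] to an exact formula, to all orders in $1/c$ at cubic cost, and to a quasi-polynomial algorithm at finite coupling. The error bound of the last algorithm holds at all times.

The results concern states of the form (2) in the absence of an external potential. They do not cover an arbitrary initial state, such as the trapped ground state at finite $c$. The operation counts exclude the evaluation of the one-dimensional input integrals. The constants in Theorem 2 are large and have not been optimized, so that theorem is a statement about scaling. We have not implemented either algorithm.

## Appendix A: Determinant representation

**Lemma 1** (Gaudin [5]; see also [16]). *Let $F(k,q)$ be a Schwartz function on $\mathbb R^m\times\mathbb R^m$, antisymmetric in $k$ and in $q$. Let $\Phi[M](z)=\iint MF\,e^{i(k-q)\cdot z}$. For either sign of $c$,*

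$$\int_{(-\infty,0)^m}\Phi\Big[\prod_{z_a<z_b}h(k_b-k_a)h(q_a-q_b)\Big]=\int_{(-\infty,0)^m}\Phi\Big[\prod_{a\ne b}h(k_a-q_b)\Big]. \tag{A1}$$

*Proof.* By continuity, we may assume that the Fourier transform of $F$ has compact support, and shift all $k_a$ to $\operatorname{Im}k_a=-1$. Integrate over $z$ and antisymmetrize in $k$ and $q$. Up to a common factor, the right side has the kernel

$$H_m=\prod_{a,b}h(k_a-q_b)\;\det\frac1{i(k_a-q_b)\,h(k_a-q_b)}.$$

Integrating over the rightmost position last shows that the kernel $G_m$ of the left side obeys $G_0=1$ and

$$i\sum_a(k_a-q_a)\,G_m=\sum_{a,b}(-1)^{a+b}\prod_{a'\ne a}h(k_a-k_{a'})\prod_{b'\ne b}h(q_{b'}-q_b)\;G_{m-1}^{ab}. \tag{A2}$$

The superscript means that $k_a$ and $q_b$ are omitted. We show by induction that $H_m$ also obeys (A2). The case $m=1$ is immediate.

Let $m\ge2$, and let $Q$ be the difference of the two sides of (A2) with $H$ inserted. It is antisymmetric in $k$ and in $q$, with at most simple poles at $k_a=q_b$. Near $k_m=q_m=\xi$,

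$$H_m\sim\frac{\prod_{a<m}h(k_a-\xi)h(\xi-q_a)}{i(k_m-q_m)}\,H_{m-1}.$$

The residue of $Q$ is therefore a multiple of the corresponding difference for $m-1$, which vanishes. So $Q$ is a polynomial.

Its degree in each variable is at most $m-1$. Hence $Q=C(c)\Delta(k)\Delta(q)$, where $\Delta$ is the Vandermonde product. Since $Q$ is homogeneous of degree $1-m$ in $(k,q,c)$, we have $C(c)\propto c^{-(m^2-1)}$. But both sides of (A2) have degree at most $m^2-m$ in $1/c$. Thus $Q=0$. ∎

*Proof of Theorem 1.* For a colouring and positions $z$, order the particles in two ways. First order the colours by $\prec$ or by $\prec'$. Within each colour, order by increasing position, except in colour 2, where we use decreasing position. Put

$$\Omega=\prod_{a\prec b}h(k_b-k_a)\prod_{a\prec'b}h(q_a-q_b),$$

with $a,b$ ranging over $0,\dots,n$. We claim that

$$Z\rho=N\sum_{s_1,\dots,s_n}\int d^nz\,\prod_{a\ge1}\chi_{s_a}(z_a)\;\Phi[\Omega]. \tag{A3}$$

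Consider the leftmost particle among those of colours 2 and 3. If it lies to the left of $x$, it can be either the last particle of colour 2 or the first of colour 3. The two choices give the same $\Omega$ with opposite signs, and cancel.

In the surviving terms, the particles in $(-\infty,x)$, $(x,y)$ and $(y,\infty)$ have colours 1, 3 and 4. The two orders are then the spatial orders of $(y,z)$ and $(x,z)$, and each particle in $(x,y)$ contributes $-1$. This is Eq. (4) with Eq. (2) inserted, which proves (A3).

Now apply Lemma 1 to each colour. This is allowed because the rest of the symbol is symmetric in the $k$'s of that colour, and separately in its $q$'s. For colour 2 use $c\to-c$, and for colour 4 use the reflection $z\to-z$. The ordered product within colour $s$ becomes $\prod_{a\ne b}h(\sigma_s(k_a-q_b))$. Therefore

$$Z\rho=N\sum_{s_1,\dots,s_n}\int d^nz\,\prod_{a\ge1}\chi_{s_a}(z_a)\;\Phi\Big[\frac{e^E}{\prod_{a\ge1}h(\sigma_{s_a}(k_a-q_a))}\Big]. \tag{A4}$$

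Substituting $\chi_s=(1-\sigma_s\partial/c)\omega_s$ and integrating by parts gives Eq. (8).

In Eq. (9) the symbol factorizes over particles. Expand both Slater determinants along particle 0, and sum over the colours and positions of the others. The result is $\sum_{ij}a_ib_j\operatorname{cof}_{ij}\mathbf P$, which equals the right side of (9). ∎

## Appendix B: A Plancherel inequality

In this Appendix, $\Phi$ may be built from any two Schwartz functions, antisymmetric or not. The vectors $k$ and $q$ in scalar products have components $1,\dots,n$.

An *edge* $e$ consists of three things:

- a vector $\mathbf r_e\in\mathbb R^n$;
- a smooth function $\theta_e$ of $\mathbf r_e\cdot z$, constant near $\pm\infty$;
- symbols $w_e^\pm$ and $\beta_e$ with $w_e^+-w_e^-=i\,\mathbf r_e\cdot(k-q)\,\beta_e$.

For a finite family of edges, define the $z$-dependent symbol

$$J=\sum_F\Gamma_F\prod_{e\in F}\beta_e\theta_e'\prod_{e\notin F}\big[\theta_ew_e^++(1-\theta_e)w_e^-\big]. \tag{B1}$$

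The sum runs over subsets $F$ of edges, and $\Gamma_F=\det(\mathbf r_e\cdot\mathbf r_{e'})_{e,e'\in F}\ge0$.

We use two kinds of edge. Let $\vartheta$ increase smoothly from 0 to 1 on $[-1,1]$ and be constant outside. For each pair $1\le a<b\le n$ there is a *link*, with

$$\mathbf r_e\cdot z=z_a-z_b,\quad \theta_e=\vartheta\Big(\frac{z_a-z_b}{\eta}\Big),\quad w_e^\pm=h(\pm(k_a-k_b))\,h(\mp(q_a-q_b)),\quad\beta_e=\frac2c.$$

A *pin* on particle $a$ is an edge with $\mathbf r_e\cdot z=z_a$.

**Lemma 2.** *(a) $\int_{\mathbb R^n}\Phi[J]=\int_{\mathbb R^n}\Phi[\prod_ew_e^-]$.*

*(b) For a family of links and pins, $\int_{(-\infty,y)^n}\Phi[J]$ is unchanged if the functions $\theta_e$ of the pins are modified only on $(-\infty,y-n\eta)$.*

*Proof.* Let $\zeta=z+\sum_e\xi_e\beta_e\theta_e\mathbf r_e$, with formal parameters $\xi_e$. Its Jacobian matrix is $\partial\zeta=1+\sum_e\xi_e\beta_e\theta_e'\,\mathbf r_e\mathbf r_e^T$. By the Cauchy–Binet formula,

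$$Je^{i(k-q)\cdot z}=\sum_{A}\prod_{e\notin A}w_e^-\;\Big[\prod_{e\in A}\xi_e\Big]\;e^{i(k-q)\cdot\zeta}\det\partial\zeta .$$

Here $A$ runs over subsets of edges, and the square bracket extracts a Taylor coefficient. Under any deformation of the $\theta_e$, denoted by a dot, the Piola identity gives

$$\big(e^{i(k-q)\cdot\zeta}\det\partial\zeta\big)^{\displaystyle\cdot}=\nabla_z\cdot\big(e^{i(k-q)\cdot\zeta}\operatorname{adj}(\partial\zeta)\,\dot\zeta\big). \tag{B2}$$

Thus $\Phi[J]$ changes by the divergence of a rapidly decreasing vector field. Deforming every $\theta_e$ to zero proves (a).

For (b), group the particles into chains with gaps at most $\eta$. The matrix $\partial\zeta$ is block diagonal with respect to these chains. On the face $z_a=y$, $\dot\zeta$ vanishes on the whole chain containing $a$. Hence the flux through that face is zero. ∎

**The limit $\eta\to0$.** If $\Gamma_F\ne0$, the links in $F$ form a forest. In each tree write $z_a=z_{\rm root}+\eta z_a'$. The powers of $\eta$ from the $\theta_e'$ cancel the Jacobian. By dominated convergence, the limit is an integral over one position for each tree, which we call a *cluster*.

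Links between different clusters contribute $w_e^\pm$ according to the spatial order of the clusters. Since $\Gamma_F$ factorizes, each cluster has a weight that depends only on its own variables. We need the following rule.

*Cluster rule.* Let a cluster of $m\ge2$ particles lie where the pin functions are locally constant. Suppose that the function being mapped is antisymmetric, and that all factors other than the internal links are symmetric in the $k$'s of the cluster. Then the contribution vanishes.

Indeed, the internal links not in $F$ give a polynomial in these $k$'s of degree at most $\binom m2-(m-1)$. Antisymmetrization annihilates every polynomial of degree below $\binom m2$.

In particular, apply Lemma 2(a) with links on all $N$ particles and no pins. Only $F=\emptyset$ survives the limit, which proves Eq. (3).

**Positivity.** Take all links on particles $1,\dots,n$, and one pin on each of them. Let the pins share a nondecreasing function $\theta_*$ with values in $[0,1]$, and have the symbols

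$$w^\pm=b_\pm(k_a)\,b_\pm(q_a)^*,\qquad b_\pm(k)=1\pm i\lambda k,\qquad\beta=2\lambda\ge0.$$

Expanding the square brackets in (B1) gives

$$J=\sum_I\pi_I(z)\,A_I(k)A_I(q)^*,\qquad\pi_I\ge0 .$$

The index $I$ consists of $F$ and a sign for each edge outside $F$. The function $A_I$ is the corresponding product of factors $h$ and $b_\pm$.

Put $m_y(z,k)=\prod_{a\ge1}h\big(\operatorname{sgn}(z_a-y)(k_a-k_0)\big)$. For a function $f$ on $\mathbb R^N$, let $(\mathcal T_yf)(I,z)$ be the value at $(y,z)$ of the function whose Fourier transform is $A_I\,m_y\,\hat f$.

**Lemma 3.** *For every $f$, not necessarily antisymmetric, and every $K>0$,*

$$\sum_I\int d^nz\,\pi_I\,|\mathcal T_yf|^2\le\frac1{2K}\int d^Nk\,(K^2+k_0^2)\,W^2\prod_{a\ge1}(1+\lambda^2k_a^2)\,|\hat f|^2. \tag{B3}$$

*Proof.* By density, take $f$ to be Schwartz. Fix $k_0$, and add a second pin on each particle. Its function is a smooth increasing step at $y$, and its symbols are $w^\pm=h(\pm(k_a-k_0))\,h(\mp(q_a-k_0))$ and $\beta=2/c$.

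Apply Lemma 2(a), with $\hat f(k_0,\cdot)$ in both slots of $\Phi$. The right side is $\int d^nk\,W^2\prod_a(1+\lambda^2k_a^2)|\hat f|^2$. The left side is a sum of squares with nonnegative weights. Discard the terms in which $F$ contains a new pin, and shrink the width of the new step to zero. This produces the factor $m_y$.

Finally, apply the Cauchy–Schwarz inequality to the $k_0$ integral, using $\int dk_0/[2\pi(K^2+k_0^2)]=1/2K$. ∎

Setting $\lambda=0$, keeping only $F=\emptyset$ and letting $\eta\to0$ gives

$$\int d^nz\,|\mathcal Of(y,z)|^2\le\frac1{2K}\int d^Nk\,(K^2+k_0^2)\,W^2|\hat f|^2. \tag{B4}$$

## Appendix C: Error bound

Put $\mu_*=\mu_2+\mu_3$, $\nu_*=\nu_2+\nu_3$ and $X=\mu_3-\nu_3$. The terms of Eq. (7) that distinguish colour 2 from colour 3 combine as

$$[\nu_2,\mu_2]+[\mu_3,\nu_3]+[\mu_3,\mu_2]+[\nu_2,\nu_3]=[\nu_*+X,\;\mu_*-X]. \tag{C1}$$

Hence $E$ is a signed sum of 18 brackets of nine measures: $X$, and $\mu_s,\nu_s$ for $s\in\{0,1,*,4\}$. We call these measures *admissible*. For a polynomial $u=\sum u_jT_j$, let $\|u\|=\sum(1+j^2)|u_j|$.

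**Lemma 4 (stability).** *Let $\hat\psi_F$ be any smooth antisymmetric function supported in $[-K,K]^N$. Let*

$$Y=X(\alpha)+\sum_{s\in\{0,1,*,4\}}\big[\mu_s(u_s)+\nu_s(v_s)\big],$$

*and let $\mathsf a$ be the sum of the norms of the nine polynomials. Then*

$$\big|\langle\!\langle e^{E+Y}\rangle\!\rangle\big|\le e^9NKZ\,e^{5N^2\mathsf a}. \tag{C2}$$

*Proof.* By continuity we may assume $x<y$.

*Step 1: localizing $X(\alpha)$.* The factor $e^Y$ is symmetric within each colour, in $k$ and $q$ separately. Reversing the steps from (A3) to (8) therefore expresses $\langle\!\langle e^{E+Y}\rangle\!\rangle$ as the right side of (A3), with $\Omega e^Y$ in place of $\Omega$. The only factor in $e^Y$ that distinguishes colours 2 and 3 is $\prod_{s_a=3}e^{\alpha(k_a)-\alpha(q_a)}$.

Put links between the particles of colour 3, and give each of them a pin with

$$w^-=1,\qquad w^+=e^{\alpha(k_a)-\alpha(q_a)},\qquad\beta=\frac{w^+-1}{i(k_a-q_a)}.$$

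If the pin function is identically 1, the cluster rule shows that the integral of $\Phi[J\cdots]$ over $(-\infty,y)^{n_3}$ tends, as $\eta\to0$, to the colour-3 integral in (A3).

Choose a smooth nondecreasing $\theta_*$ that vanishes on a neighbourhood of $(-\infty,x]$ and equals 1 on a neighbourhood of $[y,\infty)$. For small $\eta$, Lemma 2(b) lets us replace the pin function 1 by $\theta_*$.

*Step 2: cancelling colour 2.* Let $\eta\to0$. By the cluster rule, the colour-3 clusters to the left of $x$ are single particles, and their pin factor is 1. The cancellation used to prove (A3) therefore applies again. It removes all terms containing colour 2, and confines colour 3 to $(x,y)$.

The remaining expression can be written with one symbol $J$, built from links and pins on all $n$ particles:

$$\langle\!\langle e^{E+Y}\rangle\!\rangle=\lim_{\eta\to0}N\int d^nz\,(-1)^{n_*}\,\Phi\Big[J\;m_y(z,k)\,m_x(z,q)^*\;U_0(k_0,q_0)\prod_{a\ge1}U_{s(z_a)}(k_a,q_a)\Big]. \tag{C3}$$

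Here $s(z)=1,*,4$ on the three intervals, and $n_*$ counts the particles in $(x,y)$. For $s\ne4$, $U_s=e^{u_s(k)+v_s(q)}$. For $s=4$ we divide this expression by $w^+$, to compensate the pins to the right of $y$. The additional clusters that (C3) allows outside $(x,y)$ vanish by the cluster rule.

*Step 3: comparison with Lemma 3.* Fix $\eta$ and take $\lambda=1/(NK)$. The symbol $J$ in (C3) differs from the positive one in Lemma 3 only in the symbols of its pins. So the symbol in (C3) equals

$$\sum_I\pi_I\,(A_Im_y)(k)\,(A_Im_x)(q)^*\;U_0\prod_{a\ge1}M_{\tau_a}(k_a,q_a).$$

The type $\tau_a$ depends on $(I,z)$. It records the interval containing $z_a$, and whether the pin of $a$ lies in $F$ or carries a sign. Only five types have nonzero weight: the four *free* types $(1,-)$, $(*,-)$, $(*,+)$, $(4,+)$, and the *pinned* type in $(x,y)$. Explicitly,

$$M_{(s,\pm)}=\frac{U_s\,w^\pm}{b_\pm(k)\,b_\pm(q)^*},\qquad M_{\rm pin}=\frac{U_*\,\beta}{2\lambda}.$$

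Let $|M|_\otimes$ be the infimum of $\sum_i\|f_i\|_\infty\|g_i\|_\infty$ over all expansions $M=\sum_if_i(k)g_i(q)$ on $[-K,K]^2$. This norm is submultiplicative. Since $|1/b_\pm-1|\le1/N$, each free type satisfies

$$|M_\tau-1|_\otimes\le e^{2\mathsf a+2/N}-1 .$$

For the pinned type, write

$$\beta=\frac{\alpha(k)-\alpha(q)}{i(k-q)}\int_0^1e^{\xi(\alpha(k)-\alpha(q))}\,d\xi .$$

Let $\mathsf U_j$ be the rescaled Chebyshev polynomials of the second kind, so that $|\mathsf U_j|\le j+1$. The identity

$$K\,\frac{T_j(k)-T_j(q)}{k-q}=\mathsf U_{j-1}(k)+2\sum_{i=1}^{j-1}\mathsf U_{j-1-i}(k)\,T_i(q)$$

shows that the left side has norm at most $j^2$. Hence $|M_{\rm pin}|_\otimes\le\frac12N\mathsf a\,e^{2\mathsf a}$.

Now write

$$M_{\tau_a}=1_{\tau_a\text{ free}}+\sum_{\tau\text{ free}}1_{\tau_a=\tau}\,(M_\tau-1)+1_{\tau_a={\rm pin}}\,M_{\rm pin},$$

and expand the product over $a$. Each term is an indicator function of $(I,z)$ times a symbol that does not depend on $(I,z)$. Expand that symbol into products of a function of $k$ and a function of $q$, and absorb these into the two copies of $\hat\psi_F$. The resulting functions are not antisymmetric, but Lemma 3 still applies to them.

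By the Cauchy–Schwarz inequality and (B3), the expression under the limit in (C3) is at most

$$NKZ\,(1+N^{-2})^n\,e^{\mathsf a}\Big[1+4\big(e^{2\mathsf a+2/N}-1\big)+\tfrac12N\mathsf a\,e^{2\mathsf a}\Big]^n .$$

The square bracket is at most $\exp[8/N+(8+N/2)\mathsf a]$. For $N\ge2$ this gives (C2), uniformly in $\eta$. ∎

*Proof of Theorem 2.* By density we may take the $\hat\phi_j$ to be smooth.

Let $Y_1,\dots,Y_p$ be admissible measures and $\alpha_1,\dots,\alpha_p$ polynomials. Apply Cauchy's estimate to the entire function $\langle\!\langle\exp(E+\sum_i\xi_iY_i(\alpha_i))\rangle\!\rangle$ on the circles $|\xi_i|=1/(5N^2\|\alpha_i\|)$. Lemma 4 gives

$$\Big|\Big\langle\!\!\Big\langle e^E\prod_iY_i(\alpha_i)\Big\rangle\!\!\Big\rangle\Big|\le e^9NKZ\prod_i\big(5eN^2\|\alpha_i\|\big).$$

For a kernel $f=\sum f_{ij}T_i(k)T_j(q)$, put $\|f\|=\sum(1+i^2)(1+j^2)|f_{ij}|$. Let $E(f)$ denote Eq. (7) with $f$ in place of $\ell$. Expanding its 18 brackets yields

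$$\Big|\Big\langle\!\!\Big\langle e^E\prod_iE(f_i)\Big\rangle\!\!\Big\rangle\Big|\le e^9NKZ\prod_i\big(\Lambda\|f_i\|\big),\qquad\Lambda=18\,(5eN^2)^2. \tag{C4}$$

Next we bound the coefficients of $\ell$. Consider the ellipse with foci $\pm K$ and semi-minor axis $K\sinh\gamma=c/4$. For $k$ and $q$ inside it, $\operatorname{Re}h(k-q)\ge\frac12$ and $|h(k-q)|\le2\kappa$. So $\ell$ is analytic there, with $|\ell|\le3\kappa$.

The standard estimate for Chebyshev coefficients [20], used in each variable, gives $|\ell_{ij}|\le12\kappa\,e^{-\gamma(i+j)}$. Also $1/\gamma\le4\kappa$. Writing $\ell_R$ for the truncated kernel, we obtain, with an absolute constant $C_1$,

$$\|\ell_R\|\le\|\ell\|\le C_1\kappa^7,\qquad\|\ell-\ell_R\|\le C_1\kappa^7e^{-\gamma R/2}. \tag{C5}$$

Now use the identity

$$S-e^E=e^E\Big[\big(e^{E_R-E}-1\big)-e^{-E}\sum_{j>d}\frac{E_R^j}{j!}\Big].$$

Expand the exponentials in the square bracket and apply (C4) term by term. With $B=C_1\Lambda\kappa^7$ and $\sum_{j>d}B^j/j!\le e^{eB-d}$, this gives

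$$\big|\langle\!\langle S\rangle\!\rangle-Z\rho\big|\le e^9NKZ\,\delta_0,\qquad\delta_0=\exp\big(Be^{-\gamma R/2}\big)-1+e^{4B-d}. \tag{C6}$$

The same identity applies to Eq. (11). There the weight $e^{[\mu,\mu]}|\hat\psi_F|^2$ is nonnegative, and the bracket with kernel $f$ is bounded by $N^2\|f\|$. Hence $|\tilde Z/Z-1|\le\delta_0$.

Lemma 4 with $Y=0$ gives $|\rho|\le e^9NK$. So for $\delta_0\le\frac12$ we have $|\tilde\rho-\rho|\le4e^9NK\delta_0$. For a sufficiently large absolute $C$, the choice (13) makes $\delta_0\le\epsilon/(4e^9N)$. This proves Eq. (14). No constant depends on $x$, $y$, $t$ or the orbitals.

It remains to count operations. All series involve $10R$ variables and have degree at most $2d$, so they have at most $(2d+1)^{10R}$ coefficients. The coefficients of the matrix entries are linear combinations of the inputs, with derivatives of order at most $2dR$. A division-free determinant [19] takes $O(N^4)$ ring operations. Since $N$, $R$ and $d$ are all $e^{O(L)}$, the total cost is $e^{O(RL)}=\exp O(L+L^2/\gamma)$. ∎
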